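\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\val}{val}

\title[The $p$-ranks of trielliptic curves]{The $p$-ranks of trielliptic curves at split primes and in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozman, Pries and Weir determined the $p$-ranks of smooth trielliptic curves of each signature for odd primes $p\equiv 2 \bmod 3$. We treat the other primes $p\neq 3$. For every prime $p\equiv 1\bmod 3$, every signature of genus $g$, and every $1\le f\le g-2$, we prove that the $p$-rank $f$ stratum contains smooth curves and has a component of the expected dimension. For $p=2$, we determine exactly which $p$-ranks occur. The proofs study the Cartier operator near the boundary of the moduli space.
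\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. A smooth projective curve of genus $g$ over $k$ has \emph{$p$-rank} $f$ if its Jacobian has $p^f$ points killed by $p$. Every value $0\le f\le g$ occurs, by Faber and van der Geer \cite{FV}. For odd $p$, every value already occurs for a hyperelliptic curve, by Glass and Pries \cite{GP}.

The next case is that of \emph{trielliptic} curves, the $\ZZ/3\ZZ$-covers of $\PP^1$, with $p\ne3$. Their moduli space has one component $\calt_{(r,s)}$ for each signature $(r,s)$, where $r+s=g$ and $\max\{r,s\}\le 2\min\{r,s\}+1$. This component has dimension $g-1$ \cite{AP}. We write $\calt^f_{(r,s)}$ for its $p$-rank $f$ stratum; its points are smooth curves.

Ozman, Pries and Weir studied how these strata meet the boundary. For odd $p\equiv2\bmod 3$ and even $f\le 2\min\{r,s\}$, they proved that $\calt^f_{(r,s)}$ is non-empty and has a component of dimension $\max\{r,s\}-1+f/2$ \cite[Theorem 5.11]{OPW}. They left open the primes $p\equiv 1\bmod 3$ and $p=2$ \cite[Remarks 5.10, 5.12]{OPW}.

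For $p\equiv1\bmod 3$, the generic curve is ordinary \cite{Bouw}, the value $f=g-1$ is impossible, and $f=g-2$ occurs \cite[Lemma 2.2, Proposition 5.9]{OPW}. Other non-ordinary cyclic covers are constructed in \cite{LMPT2,LMPT3,LMS}. To our knowledge, no earlier construction for arbitrary signature allows $g-f$ to be large. Our main result covers every positive $p$-rank, with no condition on the size of $p$ or $g$.

\begin{theorem}[See Theorem~\ref{Tsplit}]\label{Tintro}
Let $p\equiv 1\bmod 3$ and let $(r,s)$ be a trielliptic signature of genus $g$. For every $1\le f\le g-2$, there is a smooth trielliptic curve over $\overline{\FF}_p$ with signature $(r,s)$ and $p$-rank $f$. Moreover, $\calt^f_{(r,s)}$ has an irreducible component of dimension $f$, which is the lower bound given by purity.
\end{theorem}

\begin{theorem}[See Theorem~\ref{Ttwo}]\label{Tintro2}
Let $p=2$ and $g\ge2$. If $r=s$, every smooth trielliptic curve of signature $(r,s)$ is ordinary. If $r\neq s$, then for every even $0\le f\le2\min\{r,s\}$ the stratum $\calt^f_{(r,s)}$ has a component of dimension $\max\{r,s\}-1+f/2$.
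\end{theorem}

Together with \cite{OPW}, this settles the existence problem for all $p\neq3$, except when $f=0$ and $p\equiv1\bmod 3$. We do not resolve that case; see Section~\ref{Sremarks}.

The usual dimension count cannot prove Theorem~\ref{Tintro}. When $p\equiv 1\bmod 3$, clutching two non-ordinary families already gives a family of the expected dimension, so nothing forces the node to be smoothed. We solve the equations of the $p$-rank $1$ stratum directly, over a valued field. The starting point is a chain of curves of $p$-rank $0$, with one more such curve joined to the middle of the chain through an ordinary elliptic curve. On one eigenspace, we make the Cartier operator nilpotent by working along the chain from left to right. On the other, we work from right to left. Each process is obstructed at its last step, and the extra curve removes both obstructions. The passage from initial forms to actual solutions is the standard one of Newton polygons and tropical geometry.

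Section~\ref{Sbase} constructs the components of the chain. Section~\ref{Scartier} describes the Cartier operator near the boundary. Section~\ref{Schain} carries out the smoothing, and Section~\ref{Sexist} completes the proofs.

\section{Background}

This section fixes notation and records two general tools.

\subsection{Trielliptic curves}

A trielliptic curve has an equation $y^3=p_1(x)p_2(x)^2$, with $p_1p_2$ squarefree and $\infty$ not a branch point. A ramification point above a root of $p_a$ has \emph{type} $a$. The eigenspaces of holomorphic differentials are
\[
\LL_1=\{hp_2\,dx/y^2 : \deg h<r\},\qquad \LL_2=\{h\,dx/y:\deg h<s\},
\]
where $\deg p_1=2r-s+1$ and $\deg p_2=2s-r+1$. Inverting the action exchanges $r$ with $s$, and exchanges the two types.

Put $\alpha(i,a)=1$ if $i=a$ and $\alpha(i,a)=2$ otherwise. A form in $\LL_i$ has order at least $\alpha(i,a)-1$ at a point of type $a$; we call this the \emph{minimal order}. A non-zero form exceeds it at no more than $\dim\LL_i-1$ ramification points.

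A \emph{tree} is a curve of compact type obtained from trielliptic curves by identifying ramification points of opposite types. Its signature and $p$-rank are the sums of those of its components. Its equivariant deformation ring $(R,\mm)$ is a power series ring in $g-1$ variables, including a smoothing parameter $t_e$ for each node $e$ \cite{AP}. The elliptic curves of signature $(1,0)$ and $(0,1)$ are ordinary if $p\equiv1\bmod3$ and supersingular otherwise.

\subsection{Purity}

If $p\equiv1\bmod 3$, call $f$ \emph{admissible} if $0\le f\le g$ and $f\neq g-1$, and put $e(f)=\min\{f,g-1\}$. If $p\equiv 2\bmod 3$, call $f$ admissible if it is even and $0\le f\le 2\min\{r,s\}$, and put $e(f)=\max\{r,s\}-1+f/2$. Only admissible $p$-ranks occur. The $p$-rank drops in codimension one \cite[Lemma 1.6]{Oort}, so every component of the $p$-rank $f$ stratum has dimension at least $e(f)$, also at the boundary \cite[Proposition 5.5]{OPW}.

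\begin{lemma}\label{Lnest}
Suppose that $\calt^{f_0}_{(r,s)}$ has dimension $e(f_0)$ at some point $P$. Then $\calt^f_{(r,s)}$ has a component of dimension $e(f)$ for every admissible $f\ge f_0$.
\end{lemma}

\begin{proof}
Let $Z\ni P$ be closed and irreducible, with generic $p$-rank $f(Z)$. If $f(Z)>f_0$, then $Z$ contains a prime divisor through $P$ with smaller generic $p$-rank. By induction, $\dim Z\le e(f(Z))$. Now start from $\calt_{(r,s)}$ and take such divisors repeatedly. Each step lowers the dimension by one and lowers $e(f(Z))$ by at least one. So equality holds throughout and no admissible value is skipped. By the inequality, each $Z$ in this chain is the closure of a component of its stratum.
\end{proof}

\subsection{Initial forms}

Let $K$ be the completed algebraic closure of $k((\varpi))$, with valuation $\val$, and fix compatible rational powers of $\varpi$. To give an unknown $X$ the \emph{weight} $w$ is to write $X=\varpi^wX'$ with $X'$ integral. The residue of $X'$ is denoted by $\bar X$. If the coordinates of $R$ have positive weights, then the elements of $R$ become restricted power series in the new variables.

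\begin{lemma}\label{Llift}
Consider $N$ restricted power series over $\mathcal O_K$ in $N$ variables, some of which may be inverted. If their reductions have an isolated common zero, then the common zeros lifting it form a finite non-empty set.
\end{lemma}

\begin{proof}
The reductions form a regular sequence at that point. So the corresponding part of the formal zero scheme is finite and flat over $\mathcal O_K$.
\end{proof}

Let $K[\tau]$ be the ring of additive polynomials, where $\tau x=x^p$ \cite{Ore}. Degrees refer to $\tau$, and $F(0)$ denotes the coefficient of $\tau^0$. Say that $F$ is \emph{normalized at} $(\xi,h)$ if $\varpi^{-h}F\varpi^{\xi}$ has integral coefficients and unit leading coefficient. Its reduction is denoted by $\bar F$. In that case,
\begin{equation}\label{Ebound}
\val x\ge w\ge\xi\quad\Longrightarrow\quad \val(Fx)\ge w+h-\xi .
\end{equation}
If $w>\xi$, then only the term $F(0)x$ can attain this bound. For monic $F$, we omit $h$.

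\section{Base cases}\label{Sbase}

From here until Section~\ref{Stwo}, let $p\equiv1\bmod3$; thus $p\geq 7$. The Cartier operator gives linear maps $V_i:\LL_i\to\LL_i^{(p)}$. They extend to surjections from the de Rham eigenspaces $H_i$, with kernels $H_i'$ say. The polarization makes $H_1$ and $H_2$ dual, with $\LL_1=\LL_2^\perp$ and $H_1'=H_2'^\perp$. Hence, in any family of compact type,
\begin{equation}\label{Edual}
\operatorname{coker}V_1\simeq H_1/(\LL_1+H_1')\simeq\operatorname{coker}V_2^{t}.
\end{equation}

\begin{definition}
A \emph{block} is a smooth trielliptic curve of $p$-rank $0$ with $\min\{r,s\}=1$. By \eqref{Edual}, each $\ker V_i$ is then a line, so each $V_i$ is nilpotent with a single Jordan block. A ramification point is \emph{regular} if the generators of both kernels have minimal order there.
\end{definition}

For a block, the multiplication map $\LL_1\otimes\LL_2\to H^0(\Omega^{\otimes2})^{\ZZ/3\ZZ}$ is injective, hence bijective. So the Kodaira--Spencer map is an isomorphism. A block of signature $(1,d)$ has at most $d-1$ ramification points that are not regular.

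\begin{lemma}\label{Lblocks}
Blocks of signature $(1,d)$ exist for $d=1,2,3$. For $d=2$, there is one whose unique point of type $1$ is regular.
\end{lemma}

\begin{proof}
The case $d=1$ is \cite[Lemma 5.7]{OPW}. In signature $(1,d)$, the $p$-divisible group is $G\times G^\vee$ with $\dim G=1$. A singular tree has an elliptic component, and so has positive $p$-rank.

Let $d=3$. Stable curves of non-compact type are ordinary in this signature. So the non-ordinary locus is a complete surface of trees; it is non-empty by the case $d=1$. On a complete irreducible subvariety of constant $p$-rank, the Ekedahl--Oort type is constant. These strata are quasi-affine \cite{OortEO}, and the Torelli map has finite fibers on trees, so the subvariety is a point. By purity, the $p$-rank therefore drops to $0$ somewhere.

Let $d=2$ and $q=(p-1)/3$. Consider $y^3=h(x)=\prod_{j=1}^4(x-x_j)$ with $\sum x_j=0$. The point in question is $\infty$. Write $h^q=\sum c_jx^j$. The Hasse invariant of $dx/y$ is $c_{p-1}$. Suppose that it vanishes, and let $u$ be the polynomial part of $h^q/x^p$. Then
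\[
yu=(y/x)^p-y\,(c_{p-2}x^{-2}+c_{p-3}x^{-3}+\cdots).
\]
So $d(yu)$ is holomorphic. It is non-zero, since $yu$ has a single pole, of order $p$, and the genus is positive. It has minimal order at $\infty$ exactly when $c_{p-2}\ne0$.

Let $Z$ be a component of the curve $c_{p-1}=0$ in the projective plane of the $x_j$. The form $c_{p-1}$ is invariant under translation, and is non-zero for $h=x^3(x-1)$ and $h=x^2(x-1)^2$. Thus, where $Z$ meets the line $x_1=x_2$, the normalization of $y^3=h$ has signature $(1,1)$. On that curve $d(yu)$ must have minimal order. Hence $c_{p-2}$, which has degree $q+1$, vanishes at no more than $(q+1)\deg Z$ points of $Z$.

The stable curves over $Z$ are trees. The form $dx/y$ generates the cotangent line $\lambda$ of $G$, and $\lambda^{3}=\mathcal O(1)$. The coefficient of $X^{p^2}$ in the series $[p](X)$ of $G$ is a section of $\lambda^{p^2-1}$ on $Z$. It vanishes exactly at the points of $p$-rank $0$. At such a point the deformation of $G$ is universal, so $Z$ is smooth and the zero is simple \cite{LT}. There are thus $q(p+1)\deg Z$ such points, and $q(p+1)>q+1$.
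\end{proof}

\section{The Cartier operator near the boundary}\label{Scartier}

Let $Y_0$ be a tree whose components are blocks, apart from at most one elliptic curve $E$. Assume that the nodes are regular points of the blocks. Two blocks are \emph{neighbors} if they meet, or if both meet $E$. We find a normal form for $V_i$ over the deformation ring $R$ of $Y_0$.

\subsection{Divisibility and leading terms}

For components $v,w$, put
\[
T_i(v,w)=\prod_e t_e^{\alpha(i,a_e)}.
\]
Here $e$ runs over the nodes on the path from $v$ to $w$, and $a_e$ is the type of $e$ on the side of $v$. Note that $T_1(v,w)=T_2(w,v)$ and $T_i(v,w)T_i(w,v)=\prod_et_e^3$.

Let $\Gamma$ be a product of copies of $\ZZ/3\ZZ$, one acting on each component. It acts on $R$ and on the universal curve. We choose the $t_e$ to be eigenvectors. Then $\Gamma$ multiplies them by independent cube roots of unity and fixes the remaining coordinates. Let $\psi_v$ be the character of $\Gamma$ on $\LL_i(v)$. Every element of $R$ with character $\psi_v/\psi_w$ is divisible by $T_i(v,w)$.

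There is a unique direct summand $N_i\subset\LL_i$ which lifts the sum of the $\LL_i(v)$ over the blocks and satisfies $V_iN_i\subset N_i^{(p)}$. Indeed, since $V_i$ is invertible on $\LL_i(E)$, the condition on a graph is the fixed point equation of an $\mm$-adic contraction. By uniqueness, $N_i$ is $\Gamma$-stable. Take a basis of eigenvectors. Since $\psi_v^p=\psi_v$, the part $V_{wv}$ of $V_i$ going from $v$ to $w$ is divisible by $T_i(v,w)$.

\begin{lemma}\label{Llead}
If $v$ and $w$ are neighbors, then the reduction of $V_{wv}/T_i(v,w)$ sends a generator of $\ker V_i|_{\LL_i(v)}$ outside $V_i(\LL_i(w))$.
\end{lemma}

\begin{proof}
Lift the generator to an eigenvector $\omega\in N_i$. Away from the nodes, the deformation of each component $u$ is equivariantly trivial. So $\omega$ is divisible there by $T_i(v,u)$. Let $\nu_u$ be the reduction of the quotient, a meromorphic form on $u$.

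Write a node as $zz'=t_e$, with $z$ on the side of $v$, and expand
\[
\omega=\sum_{j>0} a_jz^j\,\frac{dz}{z}+\sum_{j>0} b_jz'^j\,\frac{dz'}{z'}.
\]
The first sum is over $j\equiv\alpha=\alpha(i,a_e)\bmod3$. Since $z^j=t_e^jz'^{-j}$, the form $\nu$ on the near side is holomorphic at the node. The form on the far side has polar part a multiple of $z'^{-\alpha-1}dz'$. This multiple is non-zero exactly when the near form has minimal order.

The basis vectors of $N_i^{(p)}$ belonging to $u'\neq u$ are divisible on $u$ by $T_i(u',u)^p$. Hence $V(\nu_E)=0$, and $V(\nu_w)$ is the vector in the statement.

Write $E$ as $y^3=x^2-1$, with the pole of $\nu_E$ at $\infty$. An exact eigenform with a pole of order $2$ or $3$ there, and no other pole, is a multiple of $dx/y$ or of $x\,dx/y^2$. Both have minimal order at $x=\pm1$. So, whether or not the path passes through $E$, the form $\nu_w$ has one pole, of exact order $\alpha+1$.

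Suppose that $\nu_w$ differs from a holomorphic form by $d\phi$. Let $\eta$ generate the kernel on the other eigenspace of $w$. It has order $\alpha-1$ at the pole, by regularity. A $p$th power times $\eta$ has no residues, so $\phi\eta$ has exactly one non-zero residue. This is impossible.
\end{proof}

\subsection{A normal form}

Suppose that the blocks are a path $C_1,\dots,C_n$ of successive neighbors, possibly together with a block $C_*$ joined to some $C_m$ through $E$. Fix $i$ and put $d_v=\dim\LL_i(C_v)$ and $N=\sum d_v$. The equation $x^{(p)}=V_ix$ on $N_i$ defines a group scheme of order $p^N$. At a point, this group scheme is connected if and only if $V_i|_{N_i}$ is nilpotent.

\begin{proposition}\label{Pnormal}
This group scheme is defined by equations
\begin{equation}\label{Erows}
\chi_jx_j=T_i(C_{j-1},C_j)\,x_{j-1}+\sum_{a>j}M_{ja}x_a+M_{j*}x_*,\qquad \chi_*x_*=\sum_aM_{*a}x_a,
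\end{equation}
for $1\le j\le n$, with $x_0=0$ and coefficients in $R[\tau]$, having the following properties.
\begin{enumerate}
\item Each $\chi_v$ is monic of degree $d_v$. Each $M_{wv}$ has degree less than $d_v$ and is divisible by $T_i(C_v,C_w)$. For neighbors, $M_{wv}(0)/T_i(C_v,C_w)$ is a unit.
\item Let $A_i$ be the matrix of constant terms of \eqref{Erows}. Then $A_2^t=BA_1B'$, where $B,B'$ are invertible with $(w,v)$ entries divisible by $T_1(C_v,C_w)$.
\item Let $u_v=-\chi_v(0)$ for $i=1$. For $i=2$, the term $\chi_v(0)$ is a unit times $u_v$, modulo the products $T_1(C_v,C_w)T_1(C_w,C_v)$ over the neighbors $C_w$ of $C_v$.
\item The $t_e$, the $u_v$, and the coefficients of $\tau,\dots,\tau^{d_v-1}$ in the $\chi_v$, for both $i$, are coordinates on $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a linear form $x$ on $N_i$, put $Dx=x^{(p)}\circ V_i$. On the group scheme, $Dx=x^p$. Suppose that $x$ is an eigenvector belonging to $v$ whose reduction is non-zero on the kernel of $V_i$. Then $x,Dx,\dots,D^{d_v-1}x$ can serve as the coordinates belonging to $v$.

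Choose such forms $x_*$ and $x_n$. Given $x_j$, take the part of $D^{d_j}x_j$ that belongs to $C_1,\dots,C_{j-1}$, and divide it by $T_i(C_{j-1},C_j)$. By Lemma~\ref{Llead}, the result is a valid choice of $x_{j-1}$. This gives \eqref{Erows}, and (1) follows from the same lemma.

The determinants of the $A_i$ are non-zero, since the generic curve is ordinary. By \eqref{Edual}, $A_1$ and $A_2^t$ are minimal equivariant free resolutions of the same module. This gives (2), and its diagonal entries give (3).

For (4), set all $t_e=0$ and consider one block, with $\LL_i$ its larger eigenspace. To first order, the non-leading coefficients of $\chi_v$ give the variation of $V_i$ modulo its image. This is the Kodaira--Spencer class in $\operatorname{Hom}(\LL_i,H_i/\LL_i)$, and the Kodaira--Spencer map is an isomorphism.
\end{proof}

Write $\beta_j=T_i(C_{j-1},C_j)$ and $\beta_1=1$. Define $F_0=1$ and
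\begin{equation}\label{Erec}
F_j=F_{j-1}\beta_j^{-1}\chi_j-\sum_{a<j}F_{a-1}\beta_a^{-1}M_{aj}.
\end{equation}
Apply $F_{j-1}\beta_j^{-1}$ to row $j$ of \eqref{Erows} and add. This shows that row $1$ may be replaced by
\begin{equation}\label{Efirst}
F_nx_n=\sum_jF_{j-1}\beta_j^{-1}M_{j*}x_*.
\end{equation}
If there is no block $C_*$, then the group scheme is $\ker F_n$.

\section{Smoothing a chain with $p$-rank one}\label{Schain}

This section proves the following result.

\begin{proposition}\label{Pchain}
Let $4\le r\le s\le 2r+1$ and $(r,s)\ne(4,4)$. Then $\calt^1_{(r,s)}$ has dimension $1$ at some point.
\end{proposition}

\subsection{The tree}

Let $C_1,\dots,C_n,C_*$ be blocks, with $C_v$ of signature $(1,d_v)$. Glue a point of type $2$ on $C_{j-1}$ to a point of type $1$ on $C_j$, and call the smoothing parameter $t_j$. Join $C_*$ to $C_m$ through $E$, where $m=\lceil n/2\rceil$. We require $d_j\le 2$ for $2\le j\le n$. We also require $d_1\geq2$, unless all $d_v$ equal $1$. The remaining choices are as follows.
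\[
\begin{array}{l|c|c|l}
\text{signature}&n&E&\text{blocks}\\ \hline
r\text{ even},\ s>r&r-1&(0,1)&d_m=1,\ d_*\le2,\ \sum(d_v-1)=s-r-1\\
r\text{ odd},\ s\le2r&r-2&(1,0)&\sum(d_v-1)=s-r+1\\
r\text{ odd},\ s=2r+1&r-1&(0,1)&d_1=3,\ d_m=1,\text{ all other }d_v=2\\
r\text{ even},\ s=r&r-2&(1,0)&d_1=2,\text{ all other }d_v=1
\end{array}
\]
In each case, $n\ge3$ and the signature is $(r,s)$. By Lemma~\ref{Lblocks}, the nodes can be placed at regular points of the required types. We have $T_2(C_{j-1},C_j)=t_j=T_1(C_j,C_{j-1})$.

We state all formulas for $i=2$. Those for $i=1$ follow by reversing the chain and replacing each $d_v$ by $1$. Quantities for $i=1$ carry a prime and keep the original numbering of the blocks.

\subsection{The weights}

Let $l_j$ be the weight of $t_j$. Let $b$ and $c$ be the weights of $T_2(C_m,C_*)$ and $T_2(C_*,C_m)$; they are exchanged for $i=1$. The two nodes on $E$ have positive weights exactly when $b<2c$ and $c<2b$.

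Put $Q_v=p^{d_v}$ and $P_j=Q_1\cdots Q_j$. Put $y_1=0$. For $2\le j\le n$, define linear forms $\xi_j,U_j,y_j,h_j$ in $l_2,\dots,l_j$ by
\begin{gather*}
U_j=(Q_j-1)\xi_j,\qquad y_j=y_{j-1}+2l_j-U_j,\\
h_j=y_j+Q_j\xi_j=P_j\xi_j-\sum_{a=2}^jP_{a-1}l_a.
\end{gather*}
For $j\ge3$, put $D_j=3l_j-U_j-U_{j-1}$ and $\varepsilon_j=1/(P_{j-1}-1)$. The definitions give
\begin{equation}\label{Estep}
l_2=\frac{Q_1Q_2-1}{(Q_2-1)(Q_1+2)}U_2,\qquad l_j=U_j+\xi_j-\xi_{j-1}-\varepsilon_jD_j,
\end{equation}
and $h_j-h_{j-1}=P_{j-1}\varepsilon_jD_j$. Finally, define
\[
z_n=\xi_n,\qquad z_{j-1}=z_j+U_j-l_j,\qquad z_*=(b+z_m)/Q_*,\qquad U_*=(Q_*-1)z_*.
\]
Then $z_j=\xi_j+\sum_{a>j}\varepsilon_aD_a$ for $j\ge2$.

\begin{lemma}\label{Lweights}
The $n$ linear equations
\begin{equation}\label{Ematch}
U_j=U_j'\quad(2\le j\le n-1),\qquad y_m+c+z_*=h_n,\qquad y'_m+b+z'_*=h'_1
\end{equation}
in $l_2,\dots,l_n,b,c$ are independent. They have a rational solution for which all nodes have positive weight and, for both eigenspaces,
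\begin{equation}\label{Eineq}
\xi_j>0,\qquad D_j>0,\qquad c+z_*>z_m+U_m.
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=1/(p-1)\le1/6$ and $\sigma_j=1/(Q_j-1)$. For $3\le j\le n-1$, the primed form of \eqref{Estep}, with $U_j=U'_j$, is
\begin{equation}\label{Eprime}
l_j=U_{j-1}+\sigma(U_{j-1}-U_j)-\varepsilon_j'D_j,\qquad\varepsilon_j'=1/(p^{n-j+1}-1).
\end{equation}
Each $\varepsilon_j,\varepsilon_j'$ is at most $1/48$, and each of the two sums over $j$ is less than $0.025$. With $I_j=(1+\sigma+\sigma_j)U_j$, equations \eqref{Estep} and \eqref{Eprime} become
\[
I_j-I_{j-1}=(\varepsilon_j-\varepsilon_j')D_j,\qquad(1+3\varepsilon'_j)D_j=U_{j-1}+(1+3\sigma)(U_{j-1}-U_j).
\]
Any two of the factors $1+\sigma+\sigma_j$ have ratio at most $64/57$. So there is a unique solution $U_j/U_{j-1}$, and it lies in $(0.85,1.15)$. Thus $U_2$ determines all the $l_j$.

Take $U_2>0$. Then $0<D_j<1.225\,U_{j-1}$, so any two $I_j$ have ratio less than $1.032$. Scale so that the least of $U_2,\dots,U_{n-1}$ is $1$, and let $W$ be the greatest. Then $W<1.16$, and $U_j<1.032$ if $d_j=1$. At the ends of the chain,
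\[
\tfrac79U_2\le l_2\le1.21,\qquad l_2\ge0.96\,U_2\ \text{ if }d_1\ge2,\qquad l_n=\tfrac{p+1}{p+2}U_{n-1}.
\]
The case $j=n$ of \eqref{Estep} gives $0<U_n<1.07\,l_n+U_{n-1}/6$, and so $0<D_n<2.63$. The same bounds hold at the last step for $i=1$. It follows that
\[
\tfrac{16}{9}U_{n-1}\le2l_n+\xi_n\le2U_{n-1},\qquad 0<\xi'_1<0.21,\qquad 0<z_m,z'_m<0.26.
\]

The last two equations of \eqref{Ematch} read $c+b/Q_*=G$ and $b+c/p=G'$. They determine $b$ and $c$, which proves independence. By \eqref{Eprime}, there are $\theta,\theta'\in[0,0.11]$ with
\begin{align*}
G&=\sum_{j=m}^{n-2}U_j+(1+2\sigma)(U_m-U_{n-1})+2l_n+\xi_n-\theta,\\
G'&=\sum_{j=2}^{m-1}U_j+2\sigma(U_2-U_m)+2l_2+\xi_1'-\theta'.
\end{align*}
The nodes on $E$ have positive weights provided that $G,G'>0$ and
\begin{equation}\label{Ewindow}
0.6<G/G'<2/(1+2/p).
\end{equation}
The upper bound here is at least $14/9$.

Put $\nu=m-2$. Then $G\ge\nu+1.66$ and $G'\le1.16\nu+2.69$. If all $d_v=1$, then $n$ is odd and $G=G'$ by symmetry. Otherwise $d_1\ge2$, and $G'\ge\nu+1.75$. This proves the lower bound in \eqref{Ewindow}. It also proves the last inequality in \eqref{Eineq}, since $c+z_*>G$, $b+z_*'>G'$ and $0.26+1.16<1.66$.

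If $n$ is odd, then $G\le1.16\nu+2.32$, which gives the upper bound. If $n$ is even, we are in the last two rows of the table. There $U_m<1.032$, $U_j\ge W/1.032$ for $j\neq m$, and $l_2\ge0.99\,W/1.032$. So $G\le(\nu+3)W$ and $G'\ge(0.96\nu+1.79)W$, which suffices for $\nu\ge1$. For $\nu=0$, we have $G'=(2+1/p)l_2\geq 0.95(2+1/p)W$, and $3(1+2/p)<1.9(2+1/p)$.
\end{proof}

Fix such a solution. Then $h_2<\dots<h_n$, all $z_v$ are positive, $z_j>\xi_j$ for $2\le j<n$, and $b+c>U_m+U_*$.

\subsection{The equations and their reductions}

The unknowns are the coordinates of $R$ and, for each $i$, the non-leading coefficients of $F_2,\dots,F_{n-1}$. The leading coefficient of $F_j$ is $\prod_{a=2}^jt_a^{-P_{a-1}}$. Choose the weights so that:
\begin{itemize}
\item $\chi_j$ is normalized at $\xi_j$ for $j\ge2$, and $\chi_*$ is normalized at $z_*$;
\item $F_{j-1}t_j^{-1}$ is normalized at $(h_j-y_j,h_j)$ for $2\le j\le n$.
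\end{itemize}
The second condition includes $F_1=\chi_1$.

Each $u_v$ receives a weight from both eigenspaces, and we use the larger one. For $1<j<n$, both are $U_j$. For $u_n$, they are $U_n$ and $3l_n-U_{n-1}=U_n+D_n$, so
\[
\bar\chi_n(0)=0 .
\]
Likewise $\bar\chi_1'(0)=0$. By \eqref{Eineq}, the error terms in Proposition~\ref{Pnormal}(3) have larger weight than $u_v$. Hence $\bar\chi_j(0)$ is a fixed non-zero multiple of $\bar\chi'_j(0)$ for $1<j<n$. All coordinates of $R$ have positive weight. We invert the variables corresponding to the $t_e$ and to $F_{m-1}(0)$.

\smallskip
\emph{The recursion.} Impose \eqref{Erec} for $2\le j\le n-1$, and reduce it at $(\xi_j,h_j)$. Since $h_{j+1}>h_j$, only the leading term on the left survives. By \eqref{Ebound}, the term with index $a$ in the sum has valuation at least
\[
y_a+2(l_{a+1}+\dots+l_j)+\xi_j=h_j+U_{a+1}+\dots+U_{j-1}.
\]
So only the constant term with $a=j-1$ survives. The reduced equation is:
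\begin{equation}\label{Ered1}
\bar F_{j-1}\bar t_j^{\,-1}\bar\chi_j-\mu_j\ \text{ equals its leading term.}
\end{equation}
Here $\mu_j$ is a fixed non-zero multiple of $\bar F_{j-2}(0)\,\bar t_{j-1}^{\,-1}\bar t_j^{\,2}$, with $t_1=1$. The same estimate gives $\bar F_n=\bar F_{n-1}\bar t_n^{\,-1}\bar\chi_n-\mu_n$ at $(\xi_n,h_n)$.

\smallskip
\emph{The last step.} Give $x_v$ the weight $z_v$. For $a<j$, we have
\begin{equation}\label{Epaths}
\begin{aligned}
z_a+\textstyle\sum l&=z_j+\textstyle\sum U,& z_j+2\textstyle\sum l&=z_a+\textstyle\sum(3l-U),\\
y_a+2\textstyle\sum l&=y_j+\textstyle\sum U,\qquad& y_j+\textstyle\sum l&=y_a+\textstyle\sum(3l-U),
\end{aligned}
\end{equation}
where each sum runs over the indices $a+1,\dots,j$.

For $j\ge2$, divide row $j$ of \eqref{Erows} by $\varpi^{z_j+U_j}$. By \eqref{Eineq} and the first line of \eqref{Epaths}, all terms involving $M$ reduce to zero. The reduced row is $\bar t_j\bar x_{j-1}=\bar\chi_j(0)\bar x_j$ for $j<n$, and $\bar t_n\bar x_{n-1}=\bar\chi_n\bar x_n$ for $j=n$. These rows express $x_{n-1},\dots,x_1$ as integral polynomials in the rescaled $x_n$ and $x_*$.

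By \eqref{Epaths}, only the summand with index $m$ survives in the last row of \eqref{Erows}. The same holds in \eqref{Efirst}, where that summand has weight $y_m+c+z_*=h_n$. These two rows reduce to
\[
\bar\chi_*\bar x_*=\rho_0\bar\chi_n\bar x_n,\qquad \bar F_n\bar x_n=\kappa\bar x_*.
\]
Up to fixed non-zero factors,
\[
\rho_0=\overline{T_2(C_m,C_*)}\;\bar t_n^{\,-1}\prod_{m<j<n}\frac{\bar\chi_j(0)}{\bar t_j},\qquad\kappa=\overline{T_2(C_*,C_m)}\;\frac{\bar F_{m-1}(0)}{\bar t_m}.
\]
Since $\kappa$ is invertible, a geometric series solves \eqref{Efirst} for $x_*$. Near the origin, the group scheme is then $\Phi x_n=0$, where $\Phi$ is a restricted power series in $\tau$ with
\[
\bar\Phi=\bar\chi_*\kappa^{-1}\bar F_n-\rho_0\bar\chi_n .
\]
Thus $V_i|_{N_i}$ is nilpotent if and only if the coefficients of $\tau^0,\dots,\tau^{N-1}$ in $\Phi$ vanish.

We impose these conditions for both $i$, with one omission. The condition $\Phi(0)=0$ says that $\det V_i=0$, so it is the same for both $i$ by \eqref{Edual}. We impose it only for an eigenspace that gives $u_*$ the larger weight. Its reduction is $\bar\chi_*(0)\mu_n=0$.

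The ranks of $N_1$ and $N_2$ add up to $g-1$. So after adding the equation $t_2=\varpi^{l_2}$, there are as many equations as unknowns.

\subsection{Solving the reduced system}

\begin{lemma}\label{Lfactor}
Fix $\mu\in k^*$. Fix positive degrees and non-zero leading coefficients for $F,\chi,\chi^\circ\in k[\tau]$.
\begin{enumerate}
\item The pairs $(F,\chi)$ for which $F\chi-\mu$ equals its leading term form a finite non-empty set. They satisfy $F(0)\chi(0)\neq0$.
\item The tuples $(F,\chi,\chi^\circ,\rho)$ with $\rho\in k$ and $\chi(0)=\chi^\circ(0)=0$, for which $\chi^\circ(F\chi-\mu)-\rho\chi$ equals its leading term, form a finite non-empty set. They satisfy $\rho\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
After rescaling, all three polynomials are monic. In (1), the solutions correspond to the $\FF_p$-subspaces of dimension $\deg\chi$ in the kernel of $\tau^{N}+\mu$, where $N$ is the total degree.

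In (2), regard $\mu$ as a variable. There are $N-1$ equations in $N$ variables. They are homogeneous for the positive grading that comes from scaling the argument. The monic factors of $\tau^N$ are powers of $\tau$. So if $\mu=0$, then $\chi$ and $\chi^\circ F-\rho$ are powers of $\tau$. As $\chi^\circ(0)=0$, this forces $\rho=0$, and then all variables vanish. The solution cone is therefore finite and surjective over the $\mu$-line. Finally, if $\rho=0$, then $F\chi-\mu$ is a power of $\tau$, and so $\mu=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pchain}]
First consider one eigenspace, and fix non-zero $\bar t_e$. Lemma~\ref{Lfactor}(1) solves \eqref{Ered1} successively for $j=2,\dots,n-1$. There are finitely many solutions, and $\bar\chi_j(0)$ and $\mu_{j+1}$ are non-zero. In particular $\mu_n\ne0$, so the reduced equation $\Phi(0)=0$ says that $\bar u_*=0$. Thus $\bar\chi_*(0)=0$ for both $i$.

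Put $\chi^\circ=\kappa^{Q_*}\bar\chi_*\kappa^{-1}$. Then $\kappa^{Q_*}\bar\Phi=\chi^\circ\bar F_n-\rho\bar\chi_n$, where
\begin{equation}\label{Erho}
\rho=\rho_0\kappa^{Q_*}.
\end{equation}
For the moment, treat $\rho$ as a free unknown. By Lemma~\ref{Lfactor}(2), the conditions on $\bar\Phi$ have a finite non-empty set of solutions, with $\rho\neq0$.

This system is homogeneous for the weights attached to \emph{any} vector $(l_j,b,c)$, with $\rho$ of weight $Q_*h_n-Q_n\xi_n$. So the pairs of solutions for the two eigenspaces, as the $\bar t_e$ vary, form finitely many orbits of a torus isogenous to that of the $\bar t_e$.

It remains to match $\bar\chi_j(0)$ with $\bar\chi_j'(0)$ for $1<j<n$, to impose \eqref{Erho} for both $i$, and to set $\bar t_2=1$. On each orbit, these conditions prescribe non-zero values for $n+1$ characters. Up to non-zero multiples, the characters are $l_2$ and the linear forms in \eqref{Ematch}. They are independent by Lemma~\ref{Lweights}. So the reduced system has a finite non-empty set of solutions.

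By Lemma~\ref{Llift}, one of them lifts to a $K$-point. All $t_e$ are non-zero there, so the curve is smooth. The Cartier operator is nilpotent on $N_1\oplus N_2$ and invertible on the quotient line, so the $p$-rank is $1$. Every sufficiently close curve of $p$-rank $1$ with the same $t_2$ also solves our equations, with the $F_j$ given by \eqref{Erec}. There are finitely many such curves. Hence the stratum has dimension at most $1$ at this point, and purity gives equality.
\end{proof}

\section{Existence of trielliptic curves with given $p$-rank}\label{Sexist}

\subsection{Small signatures}

The signatures not covered above need shorter trees.

\begin{proposition}\label{Psmall}
The conclusion of Proposition~\ref{Pchain} also holds if $\min\{r,s\}\in\{2,3\}$ or $(r,s)=(4,4)$.
\end{proposition}

\begin{proof}
Let $r\le s$. In each case we find an isolated solution of a reduced system, and conclude as before.

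\smallskip
\textbf{Case 1: $(r,s)\neq(2,2),(3,7)$.} Join two blocks $C_1,C_2$ through $E$. For $r=2$, take $E$ of signature $(0,1)$ and blocks $(1,d)$ with $d\le2$. For $r=3$, take $E$ of signature $(1,0)$ and blocks $(1,d)$ with $d\le 3$. For $(4,4)$, take $E$ of signature $(1,0)$ and blocks $(2,1)$, $(1,3)$.

Here $F_2=\chi_1\beta_2^{-1}\chi_2-M_{12}$. Let $b,c$ be the weights of $\beta_2$ and $M_{12}(0)$; they are exchanged for the other eigenspace. Normalize $\chi_j$ at $\xi_j$, where $Q_1\xi_1=c+\xi_2$ and $Q_2\xi_2=b+\xi_1$. The weights of the constant terms satisfy
\[
U_1+U_2=b+c,\qquad U_2=\frac{(Q_2-1)(Q_1b+c)}{Q_1Q_2-1}.
\]
The coefficient of $b$ lies in $(6/7,1)$ and that of $c$ lies in $(0,1/7)$. So $U_2=U_2'$ is a non-trivial equation, whose solution has $5/7<b/c<7/5$. Thus both nodes have positive weight.

Require $F_2$ to equal its leading term for both $i$, counting the common equation $\det V_i=0$ once, and fix one $t_e$. Lemma~\ref{Lfactor}(1) solves each reduced system. Matching the two values of $\bar u_2$ prescribes the value of the character $U_2-U'_2$. So the reduced solution set is finite and non-empty.

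\smallskip
\textbf{Case 2: $(r,s)=(2,2)$.} Glue two blocks $(1,1)$ directly, with parameter $t=\varpi$. Impose nilpotence only on the eigenspace with $\beta_2=t$. As in Case 1, there are solutions with $\val u_2=(p+2)/(p+1)$ and $\val u_1=3-\val u_2$. On the other eigenspace, $F_2(0)=0$. Its coefficient of $\tau$ is a sum of two terms, with valuations $-p^2/(p+1)$ and $-1/(p+1)$. So this coefficient is non-zero, and the $p$-rank is $1$.

\smallskip
\textbf{Case 3: $(r,s)=(3,7)$.} Glue blocks $C_1,C_3$ of signature $(1,3)$ to the two points of type $1$ on a block $C_2$ of signature $(1,1)$. Give the parameters $t,t'$ weight $1$, with $t=\varpi$ and $\bar t'=\theta$. For $i=2$, normalize $\chi_1,\chi_3$ at $\xi$ and $\chi_2$ at $\xi_2$, where $p^3\xi=2+\xi_2$ and $p\xi_2=1+\xi$. Then $u_1,u_3$ have a weight $U\in(2,3)$, and $u_2$ has weight $3-U$. Below, the $c_j$ are fixed non-zero constants. The reduced rows for $i=2$ are
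\[
\bar\chi_1x_1=c_1x_2,\qquad\bar\chi_2x_2=x_1+c_2\theta x_3,\qquad\bar\chi_3x_3=\theta^2x_2.
\]

Impose the seven equations for nilpotence of $V_2$. Without the terms in $c_1,c_2$, their reductions have only the trivial solution. So they define a curve that is finite and flat over $\theta\in k^*$. On this curve, let $w$ span the kernel of the reduced operator, and put $[a]=(p^a-1)/(p-1)$. In a Jordan basis starting with $w$, the determinant of $x,Dx,\dots,D^6x$ is $x(w)^{[7]}$. Computing this determinant from the rows, for $x=x_1$ and $x=x_3$, gives
\begin{equation}\label{Ekrylov}
\bigl(x_3(w)/x_1(w)\bigr)^{[7]}=c_3\theta^{L},\qquad L=2[4]-[3].
\end{equation}

For $i=1$, impose the vanishing of the coefficient of $\tau$ in $F_3$. This coefficient is
\[
t^{-2p}(u_2u_3/t'-M_{23})^p+u_1t^{-2}(u_3/t')^p+(u_1u_2/t^2-M_{12})/t' .
\]
The middle term reduces to zero. Let $\Delta,\Delta'$ be the reductions of $u_1u_2/(t^2M_{12})-1$ and $u_2u_3/(t'M_{23})-1$. By Proposition~\ref{Pnormal}(2), they can also be computed from the rows for $i=2$. This gives $\Delta=c_2\theta\,x_3(w)/x_1(w)$ and $\Delta\Delta'=1$. So the new reduced equation is $\Delta^{p+1}=c_4\theta^{2p+1}$.

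By \eqref{Ekrylov}, each component of the curve maps finitely onto a curve $(\theta,\Delta)=(\zeta^{[7]},c_5\zeta^{[7]+L})$, with $\zeta\in k^*$. The new equation prescribes $\zeta^{L'}$, where $L'=p[7]-(p+1)L$. So the solution set is finite and non-empty. As $L'$ is prime to $p$ and exceeds $[7]+L$, some solution has $\Delta\ne-1$, and hence $\bar u_2\neq0$. At a lift of this solution, the coefficient of $\tau^2$ in $F_3$ has the unique dominant term $-u_2^pt^{-2p}t'^{-p}$. Also $F_3(0)=0$, by \eqref{Edual}. Thus the $p$-rank is $1$.
\end{proof}

\begin{theorem}\label{Tsplit}
Let $p\equiv1\bmod3$. For every trielliptic signature $(r,s)$ and every $1\le f\le r+s-2$, the stratum $\calt^f_{(r,s)}$ is non-empty and has an irreducible component of dimension $f$.
\end{theorem}

\begin{proof}
If $\min\{r,s\}\ge2$, apply Lemma~\ref{Lnest} to the point given by Proposition~\ref{Pchain} or~\ref{Psmall}. If $\min\{r,s\}=1$, apply it to a block, which is isolated in its stratum by Proposition~\ref{Pnormal}(4). The strata and their components are defined over $\overline{\FF}_p$, so the conclusion descends from $K$.
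\end{proof}

\subsection{Characteristic two}\label{Stwo}

\begin{theorem}\label{Ttwo}
Let $p=2$ and $1\le r\le s\le2r+1$.
\begin{enumerate}
\item If $r=s$, then every curve in $\calt_{(r,s)}$ is ordinary.
\item If $r<s$ and $0\le f\le2r$ is even, then $\calt^f_{(r,s)}$ has a component of dimension $s-1+f/2$. For $f=0$, there is such a component whose closure contains a tree of $g$ supersingular elliptic curves.
\end{enumerate}
\end{theorem}

The case $r=1$ of (1) is \cite[Lemma 7.1]{OPW}. For the component in (2), the boundary theorem \cite[Theorem 4.3]{OPW} only gives a curve with at least $s$ components.

\begin{proof}
(1) The Cartier operator exchanges $\LL_1$ and $\LL_2$. It kills $hp_2\,dx/y^2$ only if $hp_2$ is a square, and then $p_2$ divides $h$. As $\deg h<r<\deg p_2$, it is injective on $\LL_1$. By symmetry, it is injective on $\LL_2$.

(2) Form a chain of elliptic curves $E_0,E'_1,E_1,\dots,E_r',E_r$, where $E_j$ has signature $(0,1)$ and $E_j'$ has signature $(1,0)$. Attach one more curve of signature $(0,1)$ to each of $s-r-1$ of the $E_j'$. Let $Z$ be a component of the $2$-rank $0$ locus in the deformation space of this tree. By purity, $\dim Z\ge s-1$.

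Let $S$ be the set of $r$ nodes $E_{j-1}\cap E_j'$. Suppose that the other $s-1$ parameters vanish. Then smoothing any node of $S$ creates a component of signature $(1,1)$, which is ordinary by (1). So these $s-1$ parameters cut out only the closed point of $Z$. Hence $\dim Z=s-1$, and none of them vanishes identically on $Z$. The same argument applies to the set of nodes $E_j'\cap E_j$, which is disjoint from $S$. So no $t_e$ vanishes on $Z$, and its generic curve is smooth. Now apply Lemma~\ref{Lnest}.
\end{proof}

\section{Concluding remarks}\label{Sremarks}

Let $p\equiv1\bmod 3$ and $\min\{r,s\}\geq2$. We have not decided whether $\calt^0_{(r,s)}$ is always non-empty. Its expected dimension is $0$, and an isolated smooth point cannot be seen in a formal neighborhood of the boundary. So $f=1$ is the limit of our method for components of the expected dimension.

At $f=0$, components of larger dimension do occur.

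\begin{example}
Let $Y$ be a block of signature $(1,1)$, branched at $x=\infty$. For $c\in k^*$, let $Y_c$ be its pullback under $x=u^p-cu$. This is a trielliptic curve of genus $3p-1$. The map $Y_c\to Y$ is a $\ZZ/p\ZZ$-cover branched at one point, so $Y_c$ has $p$-rank $0$ by the Deuring--Shafarevich formula \cite{Subrao}. As $c$ tends to $0$, the finite branch points collide in three groups of $p$, so the family is not constant. Hence the $p$-rank $0$ stratum in genus $3p-1$ has a component of positive dimension.
\end{example}

\end{document}
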